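\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\partial^{\star}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
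\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Peierls argument for the slow dynamics\\ of the dilute Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wouts proved that, in the phase coexistence region of the dilute Ising model,
the averaged spin autocorrelation of the Glauber dynamics is bounded below by a
negative power of time, with an exponent given by a variational problem on
droplets. We give a short proof with the same exponent. We compare the
probability of any phase profile with that of the initial droplet by flipping
the spins on the set where the two differ. This comparison needs only an upper
bound on the surface tension in the diluted region, and the FKG inequality
transfers it to the autocorrelation. The proof covers all positive moments and
removes one of the two exceptional sets of temperatures.
\end{abstract}

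\tableofcontents

\section{Introduction and definitions}

\subsection{Introduction}

Huse and Fisher \cite{HF} predicted that random couplings make the ordered
phase of a ferromagnet relax as a power of time. A closed surface of weak
couplings, of diameter $N$, has probability $e^{-O(N^{d-1})}$, and it can hold a
droplet of the minus phase for a time exponential in $N^{d-1}$. Wouts
\cite{W12} proved the resulting lower bound on the autocorrelation in every
dimension $d\geqslant2$. His proof builds on his coarse graining \cite{W08} and
Wulff construction \cite{W09} for random media, which extend the $L^1$-theory
of phase coexistence \cite{Bod99,CP,BIV}. For comparison, in the pure
two-dimensional model Ganguly and Gheissari \cite{GG} recently obtained a
stretched exponential upper bound.

The argument of \cite[Section 3.3]{W12} conditions the couplings on a weak
surface and then proves separate upper and lower large deviation bounds for the
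magnetization profile. The upper bound requires showing that the conditioned
surface is no weaker than intended. This rests on the convexity and positivity
of the rate function of surface tension, and on a comparison between several
notions of surface tension \cite[Propositions 3.11--3.13]{W09}. Two
renormalization arguments then give the lower bound and the magnetization in
infinite volume.

We give a proof of the same theorem in which none of these steps occurs. A
bottleneck is a statement about a \emph{ratio} of probabilities, and we bound
that ratio directly by a spin flip in the manner of Peierls. From \cite{W09} we
use only the existence of the limits that define the exponent
(Theorem~\ref{thm:tau}) and the exponential tightness of the profile
(Theorem~\ref{thm:tight}). Both are also used in \cite{W12}, and no result of
\cite{W12} is used here.

Several ingredients are borrowed. The event of dilution, and the device of
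building it on a covering finer than all the others, are those of \cite{W12}.
Vitali coverings of interfaces are standard in the $L^1$-theory, and our average
over nested cubes is a variant of its minimal section argument \cite{Bod99,BIV}.
Lemma~\ref{lem:cube} plays the role of the comparisons of boundary conditions in
\cite{CP,Bod05}; see also \cite[Appendix A]{Sev}. Lemma~\ref{lem:dyn} combines
the usual bottleneck bound \cite{Tho,Mar} with a use of the FKG inequality that
goes back to Lebowitz \cite{Leb} and Newman \cite{New}. That the spin at the
origin controls all local functions under an attractive dynamics is known from
the work of Holley \cite{Hol} and V\"ollering \cite{Vol}.

The rest of this section fixes the notation and states the results we quote.
Section~\ref{sec:result} contains the theorem and Section~\ref{sec:proofs} its
proof.

\subsection{The dilute Ising model}

Fix $d\geqslant2$ and $\beta>0$. Under $\PP$, the couplings $J_e\in[0,1]$ on the
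nearest neighbor edges of $\Z^d$ are i.i.d. We usually omit $J$ from the
notation. Let $\Sigma=\{\pm1\}^{\Z^d}$. For a finite $B\subset\Z^d$, let
$\partial B$ be its outer vertex boundary and $\bar E(B)$ the set of edges with
at least one endpoint in $B$. The Gibbs measure $\mu_B^\zeta$ gives the
probability
\[
 \frac1{Z_B(\zeta)}\exp\Big(\frac\beta2\sum_{\{y,z\}\in\bar E(B)}
 J_{\{y,z\}}\sigma_y\sigma_z\Big)
\]
to each $\sigma\in\Sigma$ that equals $\zeta$ outside $B$. These measures
satisfy the FKG inequality and increase stochastically with $\zeta$. As $B$
grows to $\Z^d$, the measure $\mu_B^+$ decreases to the plus phase $\mu^+$. We
set $m_\beta=\EE\mu^+[\sigma_0]$, $\Lambda_N=\{1,\dots,N\}^d$ and
$\hat\Lambda_r=\{-r,\dots,r\}^d$.

For a finite edge set $E\supset\bar E(B)$, the wired random-cluster measure
$\Phi_{E,B}$ on $\{0,1\}^E$ is proportional to
\[
 2^{\#\{\text{clusters of $\omega$ contained in $B$}\}}
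 \prod_{e\in E}(1-e^{-\beta J_e})^{\omega_e}(e^{-\beta J_e})^{1-\omega_e}.
\]
It also satisfies the FKG inequality. As in \cite{W08,W12}, $\hat\beta_c$ is the
threshold for slab percolation under the averaged free random-cluster measure,
and $\mathcal N$ is the at most countable set of $\beta$ at which the averaged
free and wired infinite volume measures differ. We assume
$\beta>\hat\beta_c$ and $\beta\notin\mathcal N$. These assumptions enter only
through $m_\beta>0$ and Theorem~\ref{thm:tight}.

\subsection{Surface tension}

Complete each unit vector $n$ to an orthonormal basis, once and for all. Let
$Q(x,h,n)$ be the closed cube with center $x$ and side $h$ whose edges follow
this basis. Put $\theta_{x,n}(z)=1$ if $(z-x)\cdot n\geqslant0$, and
$\theta_{x,n}(z)=-1$ otherwise.

For $y\in\Z^d$ and an integer $\ell$, let $\hat Q$ be the set of sites in the
interior of $Q(y,\ell,n)$, and let $E$ be the set of edges between such sites.
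Let $B=B(y,\ell,n)$ be the set of sites of $\hat Q$ all of whose neighbors lie in
$\hat Q$. The surface tension of the cube is
\[
 \tau^J(y,\ell,n)=-\frac1{\ell^{d-1}}\log\Phi_{E,B}
 \left(\begin{array}{c}\text{no open path joins two sites of $\hat Q\setminus B$}\\
 \text{at which $\theta_{y,n}$ takes different values}\end{array}\right).
\]
The limits below do not depend on the aspect ratio of the box, so we state them
for cubes.

\begin{theorem}[{\cite[Theorems 1.3 and 1.6, Proposition 2.5]{W09}}]\label{thm:tau}
As $\ell\to\infty$, $\tau^J(0,\ell,n)$ converges in $\PP$-probability to a
constant $\tau^q(n)\geqslant0$, which is continuous in $n$. Let
$\tau^{\min}(n)\geqslant0$ be the corresponding limit when all couplings equal
the minimum of their support. For every $\tau>\tau^{\min}(n)$, the limit
\[
 I_n(\tau)=-\lim_{\ell\to\infty}\frac1{\ell^{d-1}}
 \log\PP\big(\tau^J(0,\ell,n)\leqslant\tau\big)
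\]
exists in $[0,\infty)$.
\end{theorem}

\subsection{Magnetization profiles}

We write $\|\cdot\|$ for the norm of $L^1([0,1]^d)$ and $\cV(v,\eps)$ for its
open balls. The $(d-1)$-dimensional Hausdorff measure is $\cH$, and ``almost
every'' refers to $\cH$. Let $\BV$ be the set of profiles $v=1-2\cdot 1_V$ on
$\R^d$, where $V\subset(0,1)^d$ has finite perimeter. The reduced boundary of $V$
is $\ds v$, and its outer normal is $n^v_x$. We use the following classical facts
\cite[Chapters 2 and 3]{AFP}.
\begin{enumerate}[(G1)]
\item The set $\BV_a=\{v\in\BV:\cH(\ds v)\leqslant a\}$ is compact in $L^1$.
\item Let $f$ be integrable on $\ds v$. For almost every $x\in\ds v$, with
$n=n_x^v$ and $Q=Q(x,h,n)$,
\[
 \frac1{h^d}\int_Q|v-\theta_{x,n}|\to0
 \quad\text{and}\quad
 \frac1{h^{d-1}}\int_{\ds v\cap Q}f\,d\cH\to f(x)\qquad\text{as }h\to0.
\]
\item At almost every $x\notin\ds v$, the set $V$ has density $0$ or $1$. For
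$u,v\in\BV$, we have $n^u_x=\pm n^v_x$ at almost every $x\in\ds u\cap\ds v$.
\end{enumerate}

At scale $N$, the cell of $y\in\Z^d$ is $N^{-1}(y-(0,1)^d)$. We denote by
$\tilde\sigma$ the function equal to $\sigma_y$ on the cell of $y$. Let $\Pi_k$ be
the operator that averages a function over each of the $k^d$ cubes of side $1/k$
tiling $[0,1]^d$. It is a contraction of $L^1$, and $\Pi_kf\to f$ as
$k\to\infty$, uniformly on compact sets. For $N$ a multiple of the block size
$K$, the normalized magnetization profile is
\[
 \varphi(\sigma)=m_\beta^{-1}\,\Pi_{N/K}\,\tilde\sigma ,
\]
which is $\mathcal M_K/m_\beta$ in the notation of \cite{W12}. Multiplication by
a fixed bounded function $f$ almost commutes with averaging. Indeed, writing
$f=\Pi_kf+(f-\Pi_kf)$ gives
\begin{equation}\label{eq:commute}
 \|\Pi_k(f\tilde\sigma)-f\,\Pi_k\tilde\sigma\|\leqslant2\|f-\Pi_kf\|
 \qquad\text{for all }\sigma\in\Sigma.
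\end{equation}

The next statement is a consequence of the coarse graining of \cite{W08}. It
concerns the unconditioned model and involves no sharp constant.

\begin{theorem}[{Exponential tightness, \cite[Proposition 3.15]{W09}}]\label{thm:tight}
Let $\beta>\hat\beta_c$ and $\beta\notin\mathcal N$. There is $c_0>0$ such that,
for all $a,\eps'>0$ and all large enough $K$,
\[
 \limsup_{N\to\infty}\frac1{N^{d-1}}\log\EE\mu^+_{\Lambda_N}
 \big(\dist(\varphi,\BV_a)\geqslant\eps'\big)\leqslant-c_0a.
\]
\end{theorem}

\subsection{Initial configurations and gap in surface energy}

Following \cite{W12}, the set $\IC$ of initial configurations consists of the
pairs $(u_0,\tau^r)$ with the properties below.
\begin{itemize}
\item $u_0=1-2\cdot1_{U_0}\in\BV$, where $U_0$ is open, lies at positive distance
from $\partial[0,1]^d$ and has a $(d-1)$-rectifiable boundary. Removing a small
enough neighborhood of $\partial U_0$ splits $[0,1]^d$ into exactly two
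components.
\item $\tau^r$ is continuous on $[0,1]^d$, and for some $\eps>0$ we have
$\tau^{\min}(n_x^{u_0})+\eps<\tau^r(x)\leqslant\tau^q(n_x^{u_0})$ on $\ds u_0$.
\end{itemize}
Of the conditions on $U_0$, we use only its finite perimeter and its distance
from $\partial[0,1]^d$. The reduced surface energy of $v\in\BV$ and the cost of
dilution are
\[
 \cF^r(v)=\int_{\ds v\cap\ds u_0}\tau^r\,d\cH
 +\int_{\ds v\setminus\ds u_0}\tau^q(n^v_x)\,d\cH,
 \qquad
 \cI^r(u_0)=\int_{\ds u_0}I_{n_x^{u_0}}(\tau^r(x))\,d\cH .
\]
An \emph{$\eps$-chain} is a finite sequence $(v_i)$ in $\BV$ with
$\|v_{i+1}-v_i\|\leqslant\eps$. The gap in surface energy is
\[
 \cK^r(u_0)=\lim_{\eps\to0}\ \inf_{(v_i)}\ \max_i\cF^r(v_i)-\cF^r(u_0),
\]
where the infimum runs over the $\eps$-chains from $u_0$ to the constant profile
$\mathbf 1$.

\subsection{The Glauber dynamics}

The spin at $y$ flips at rate $c^J(y,\sigma)$. As in \cite{W12}, the rates have
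finite range, are bounded below by a positive constant and above by $c_M$,
satisfy detailed balance, are invariant under joint translations of $y$, $\sigma$
and $J$, and are attractive.

Let $T(t)$ be the semigroup on $\Z^d$. Let $T_\Lambda(t)$ be the semigroup of the
dynamics in which the spins outside $\Lambda$ are frozen to $+1$. They are
reversible for $\mu^+$ and $\mu^+_\Lambda$ respectively. By attractivity, both
preserve increasing functions, and $T(t)f\leqslant T_\Lambda(t)f$ when $f$ is
increasing \cite[Chapter III]{Lig}. The averaged autocorrelation is
\[
 A^\lambda(t)=\EE\Big[\big(\Var_{\mu^+}(T(t)\sigma_0)\big)^\lambda\Big].
\]

\section{Main result}\label{sec:result}

For $\lambda>0$ define, with the convention $\inf\emptyset=+\infty$,
\[
 \mathcal X_\lambda=\inf_{(u_0,\tau^r)\in\IC:\ \cK^r(u_0)>0}
 \frac{\cI^r(u_0)+\lambda\cF^r(u_0)}{\cK^r(u_0)} .
\]

\begin{theorem}\label{thm:main}
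Let $d\geqslant2$, $\beta>\hat\beta_c$ and $\beta\notin\mathcal N$. For all
$\lambda>0$ and $\delta>0$, and all large enough $t$,
\[
 A^\lambda(t)\geqslant t^{-\mathcal X_\lambda-\delta}.
\]
\end{theorem}

\begin{remark}
This contains the main theorem of Wouts \cite[Theorem 2.2]{W12}, which assumes in
addition that $\lambda\geqslant1$ and that $\beta$ avoids the set $\mathcal N_I$
of inverse temperatures at which some $I_n$ vanishes strictly below $\tau^q(n)$.
Sufficient conditions for $\mathcal X_\lambda<\infty$ are a separate, geometric
matter, for which we refer to \cite[Proposition 2.1]{W12}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Heuristics and organization of the proofs}

The starting point is the identity
\begin{equation}\label{eq:diff}
 \cF^r(v)-\cF^r(u_0)=\int_{\ds v\setminus\ds u_0}\tau^q(n_x^v)\,d\cH
 -\int_{\ds u_0\setminus\ds v}\tau^r\,d\cH .
\end{equation}
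The common part of the two boundaries has disappeared, and the right-hand side
decreases with $\tau^r$. So an excess of dilution can only raise the barrier.

To realize \eqref{eq:diff} on the lattice, take a configuration with profile
close to $v$ and multiply it by $w=u_0v$, leaving the spins free in small cubes
along the boundary of $w$. The new profile is close to $u_0$. Along
$\ds u_0\setminus\ds v$ an interface is created, and this costs at most $\tau^r$
whatever the surrounding spins are (Section~\ref{sec:flip}). Along
$\ds v\setminus\ds u_0$ an interface is removed from a typical medium, and this
gains $\tau^q$ (Section~\ref{sec:cube}). The cubes are provided by
Section~\ref{sec:cover}, and the resulting inequality is
Proposition~\ref{prop:compare}. It gives both the probability of the droplet and
the bottleneck around it. Sections~\ref{sec:dyn} and~\ref{sec:end} deduce the
theorem.

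Throughout, $C$ denotes a constant that depends only on $d$ and $\beta$. The
threshold implicit in ``for large $N$'' may depend on every object fixed before
$N$, but not on $J$ or $\sigma$.

\subsection{The cost of a flip}\label{sec:flip}

For a finite $B\subset\Z^d$ and $w,\sigma\in\Sigma$, set
\[
 \Delta_B^w(\sigma)=\log Z_B(\sigma)-\log Z_B(w\sigma),
\]
where $w\sigma$ is the pointwise product. This quantity depends only on the
values of $\sigma$ and $w$ on $\partial B$, and changing one of these values
changes it by at most $4d\beta$. It is additive over disjoint, non-adjacent sets,
and it vanishes when $w$ is constant. Moreover $\Delta^{-w}_B=\Delta^w_B$ and
$\Delta_B^w(w\sigma)=-\Delta_B^w(\sigma)$. For $B\subset B'$, let $b^w(B',B)$ be
the number of edges $\{y,z\}\in\bar E(B')\setminus\bar E(B)$ with $w_y\neq w_z$.

\begin{lemma}\label{lem:flip}
Let $B\subset B'$ be finite, $w\in\Sigma$ and $b=b^w(B',B)$.
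\begin{enumerate}[(i)]
\item For every $\sigma$, we have $\Delta_B^w(\sigma)\leqslant\Delta_B^w(+)$.
\item If $g\geqslant0$ does not depend on the spins in $B$, then
\[
 \mu^+_{B'}\big[g(w\sigma)\,e^{-\Delta^w_B(\sigma)}\big]
 \leqslant e^{\beta b-\Delta^w_{B'}(+)}\,\mu^w_{B'}[g].
\]
\item $\Delta^w_{B'}(+)-\beta b\leqslant\mu^+_{B'}[\Delta^w_B]\leqslant\Delta^w_B(+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Phi=\Phi_{\bar E(B),B}$. The Fortuin--Kasteleyn expansion gives
\begin{equation}\label{eq:FK}
 Z_B(\sigma)/Z_B(+)=\Phi(\mathcal D_\sigma),
\end{equation}
where $\mathcal D_\sigma$ is the decreasing event that no open path joins two
sites of $\partial B$ at which $\sigma$ differs. Since
$\mathcal D_\sigma\cap\mathcal D_w\subset\mathcal D_{w\sigma}$, the FKG inequality
yields $\Phi(\mathcal D_{w\sigma})\geqslant\Phi(\mathcal D_\sigma)\Phi(\mathcal D_w)$.
This is (i).

(ii) Let $W(\sigma)$ be the Boltzmann weight of the edges in
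$\bar E(B')\setminus\bar E(B)$, so that $W(\sigma)\leqslant e^{\beta b}W(w\sigma)$.
Summing out the spins in $B$, the left-hand side equals
\[
 \frac1{Z_{B'}(+)}\sum_\sigma g(w\sigma)Z_B(w\sigma)W(\sigma)
 \leqslant e^{\beta b}\,\frac{Z_{B'}(w)}{Z_{B'}(+)}\,\mu^w_{B'}[g],
\]
where the sum runs over the spins in $B'\setminus B$, and $\sigma=+$ outside $B'$.

(iii) The first inequality follows from (ii) with $g=1$ and Jensen's inequality.
The second follows from (i).
\end{proof}

\subsection{Removing an interface from a typical cube}\label{sec:cube}

Fix $\eta\in(0,1/4)$ and write $\Lambda=\Lambda_N$. Call a cube $Q=Q(x,h,n)$
\emph{admissible} if either $Q\subset(0,1)^d$, or $x$ lies on a face of
$[0,1]^d$ with outer normal $n$ and $Q$ meets no other face. Given such a cube,
let $x_N$ be a site of $\Lambda$ nearest to $Nx$, and set
\[
 \theta=\theta_{x_N,n},\quad L=\lfloor Nh\rfloor,\quad L'=\lceil(1-\eta)L\rceil,
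 \quad B_\ell=B(x_N,\ell,n),\quad D_\ell=B_\ell\cap\Lambda .
\]
We write $\Av$ for the average over the integers $\ell\in[L',L-2]$. For large
$N$ there are at least $\eta L/2$ of them, and the following facts hold.

\begin{enumerate}[(D1)]
\item \emph{We have $\partial D_\ell\subset B_L$ for $\ell\leqslant L-2$, and each
site of $\Lambda$ lies in at most two of the sets $\partial D_\ell$.} Indeed, a
site $y\in\Lambda\cap\partial D_\ell$ belongs to $\partial B_\ell$. Hence
$\ell/2-1\leqslant|y-x_N|<\ell/2$, in the supremum norm of the basis of $Q$.

\item \emph{We have $\theta=+1$ on $(B_L\cup\partial B_L)\setminus\Lambda$.} This
is the purpose of admissibility.

\item \emph{If $D_{L'}\subset B\subset B'\subset B_L$, then}
\[
 \Delta^\theta_{B'}(+)-C\eta L^{d-1}\leqslant\mu^+_{B'}[\Delta^\theta_B]
 \leqslant\Delta^\theta_B(+).
\]
Indeed, consider an edge counted by $b^\theta(B',B)$. Its endpoint with
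$\theta=-1$ lies in $\Lambda$ by (D2), hence outside $B_{L'}$. It also lies in
$B_L\cup\partial B_L$, within distance $1$ of the plane $x_N+n^\perp$. There are
at most $C\eta L^{d-1}$ such sites, so Lemma~\ref{lem:flip}(iii) applies.

\item \emph{We have
$0\leqslant\ell^{d-1}\tau^J(x_N,\ell,n)-\Delta^\theta_{B_\ell}(+)\leqslant C\ell^{d-2}$.}
Indeed, in the definition of $\tau^J$ the edges outside $\bar E(B_\ell)$ are
independent of each other and of the rest. Disconnection means that
$\mathcal D_\theta$ occurs and that those of them whose endpoints have different
values of $\theta$ are closed. There are at most $C\ell^{d-2}$ of these, and we
conclude by \eqref{eq:FK}.
\end{enumerate}

The next lemma says that if the magnetization is close to $m_\beta$ in the upper
half of the cube and to $-m_\beta$ in the lower half, then flipping the lower
half gains the full surface tension.

\begin{lemma}\label{lem:cube}
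Let $Q$ be admissible. There are $c>0$ and events $\mathcal T_N(Q)$, determined
by the couplings on $\bar E(B_L)$ and with $\PP(\mathcal T_N(Q))\to1$, such that
the following holds. For large $N$ and $J\in\mathcal T_N(Q)$, the inequality
\begin{equation}\label{eq:cube}
 \Av\Delta^\theta_{D_\ell}(\sigma)\leqslant-\big(\tau^q(n)-C\eta\big)L^{d-1}
 +\frac{8d\beta}{\eta L}\sum_{y\in D_L}(m_\beta-\theta_y\sigma_y)
\end{equation}
has $\mu^+_\Lambda$-probability at least $1-e^{-cN^d}$.
\end{lemma}

\begin{proof}
Put $D=D_L$ and $\alpha=8d\beta/(\eta L)$. For $\zeta$ equal to $+1$ outside $D$,
define
\[
 F(\zeta)=\Av\Delta^\theta_{D_\ell}(\zeta),\qquad
 M(\zeta)=\sum_{y\in D}(\zeta_y-m_\beta).
\]
By (D1), flipping one spin changes $F$ by at most $2\alpha$. Therefore
$\alpha M+F$ and $\alpha M-F$ are both increasing.

\emph{A product measure.} Choose $r$ with
$\EE\mu^+_{\hat\Lambda_r}[\sigma_0]\leqslant m_\beta+\eta^2/2$, and let $R$ be a
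large integer. Obtain $G$ from $D$ by deleting the sites that have a coordinate
divisible by $R$ and the sites within distance $1$ of $x_N+n^\perp$. Each
component of $G$ has at most $R^d$ sites, and $\theta$ is constant on it. The
measure $\rho=\mu_G^+$ is a product over these components, and it dominates
$\mu_D^+$.

We fix $R$ so large that, for large $N$, the inclusion $y+\hat\Lambda_r\subset G$
fails for at most $\eta^2L^d/8$ sites $y\in D$. By monotonicity in the domain,
\[
 \sum_{y\in D}\big(\mu^+[\sigma_y]-m_\beta\big)\leqslant\mu_D^+[M]\leqslant\rho[M]
 \leqslant\sum_{y\in D}\big(\mu^+_{y+\hat\Lambda_r}[\sigma_y]-m_\beta\big)
 +\frac{\eta^2L^d}4 .
\]
The mean ergodic theorem applies to the two outer sums. Together with
Theorem~\ref{thm:tau} and (D4), it shows that the event
\[
 \mathcal T_N(Q)=\Big\{-\eta^2L^d\leqslant\mu^+_D[M]\leqslant\rho[M]\leqslant\eta^2L^d,
 \quad\Delta^\theta_{B_L}(+)\geqslant(\tau^q(n)-\eta)L^{d-1}\Big\}
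\]
has probability tending to one. From now on $J\in\mathcal T_N(Q)$.

\emph{The mean.} Applying (D3) to $D_\ell\subset D$ and then to $D\subset B_L$
gives $\mu_D^+[F]\geqslant(\tau^q(n)-C\eta)L^{d-1}$. Since $\alpha M+F$ is
increasing, we have $\rho[\alpha M+F]\geqslant\mu_D^+[\alpha M+F]$. Hence
\begin{equation}\label{eq:mean}
 \rho[\alpha M-F]\leqslant2\alpha\rho[M]-\alpha\mu_D^+[M]-\mu_D^+[F]
 \leqslant-\big(\tau^q(n)-C\eta\big)L^{d-1},
\end{equation}
where we used $\alpha\eta^2L^d=8d\beta\eta L^{d-1}$.

\emph{The fluctuations.} Under $\rho$, the variable $\alpha M-F$ is a function of
at most $CL^d$ independent components, each of which can change it by at most
$4\alpha R^d$. By the bounded differences inequality \cite{McD}, it exceeds its
mean by more than $\eta L^{d-1}$ with probability at most
\[
 \exp\Big(-\frac{2\eta^2L^{2d-2}}{CL^d(4\alpha R^d)^2}\Big)\leqslant e^{-cN^d}.
\]
Now let $\sigma$ have law $\mu_\Lambda^+$, and let $\zeta$ equal $\theta\sigma$ on
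$D$ and $+1$ elsewhere. Given the spins outside $G$, the restrictions of $\zeta$
to the components of $G$ are independent. By spin flip symmetry, each follows a
Gibbs measure with some boundary condition. So the law of $\zeta$ is dominated by
$\rho$. As $\alpha M-F$ is increasing, \eqref{eq:mean} gives
\[
 \alpha M(\zeta)-F(\zeta)\leqslant-\big(\tau^q(n)-C\eta\big)L^{d-1}
\]
with probability at least $1-e^{-cN^d}$. Finally, $\zeta=\theta\sigma$ on all of
$B_L$ by (D2), so that $-F(\zeta)=\Av\Delta^\theta_{D_\ell}(\sigma)$. This proves
\eqref{eq:cube}.
\end{proof}

\subsection{Coverings and discretization}\label{sec:cover}

We write $x_Q$, $h_Q$ and $n_Q$ for the parameters of a cube $Q$, and
$\theta_Q=\theta_{x_Q,n_Q}$. Let $Q^-$ be the concentric cube of side
$(1-2\eta)h_Q$.

\begin{lemma}\label{lem:cover}
Let $u\in\BV$, let $\Gamma\subset\ds u$ be a Borel set, and let $f_1,\dots,f_m$ be
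integrable on $\Gamma$. Consider a property which, for almost every $x\in\Gamma$,
holds for $Q(x,h,n^u_x)$ when $h$ is small enough. Then there is a finite family
$\cQ$ of disjoint such cubes, all with this property, for which
\[
 \cH\Big(\Gamma\setminus\bigcup_{Q\in\cQ}Q^-\Big)\leqslant3d\eta\,\cH(\Gamma)
 \quad\text{and}\quad
 \Big|\sum_{Q\in\cQ}h_Q^{d-1}f_j(x_Q)-\int_\Gamma f_j\,d\cH\Big|\leqslant\eta
 \quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
We may assume that $\cH(\Gamma)>0$ and $f_1=1$. Take $\eta'\in(0,1)$ with
$\eta'\cH(\Gamma)\leqslant\eta/2$. By (G2), for almost every $x\in\Gamma$ and all
small $h$, the cube $Q=Q(x,h,n^u_x)$ has the given property and satisfies
\[
 \cH(\Gamma\cap Q\setminus Q^-)\leqslant2d\eta\,\cH(\Gamma\cap Q),\qquad
 \Big|h^{d-1}f_j(x)-\int_{\Gamma\cap Q}f_j\,d\cH\Big|\leqslant\eta'\,\cH(\Gamma\cap Q).
\]
Every disjoint family of such cubes has $\sum h_Q^{d-1}\leqslant2\cH(\Gamma)<\infty$.
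By Vitali's theorem for Hausdorff measures \cite[Theorem 1.10]{Fal}, some countable
disjoint family of them therefore covers almost all of $\Gamma$. A large enough
finite subfamily has the required properties.
\end{proof}

For $v\in\BV$, define $v^N\in\Sigma$ by letting $v^N_y$ be the majority value of
$v$ on the cell of $y$, with ties resolved to $+1$. Then $v^N=+1$ outside
$\Lambda$, and $\|\tilde v^N-v\|\leqslant2\|\Pi_Nv-v\|\to0$.

Suppose that $y,z$ are neighbors with $v^N_y\ne v^N_z$, and let $O_{yz}$ be the
open box formed by their two cells. Each value of $v$ occupies at least a quarter
of $O_{yz}$, so the relative isoperimetric inequality gives
\begin{equation}\label{eq:iso}
 \cH(\ds v\cap O_{yz})\geqslant N^{1-d}/C .
\end{equation}
Note that no point lies in more than $2d$ of the boxes $O_{yz}$.

\subsection{The event of dilution and the comparison of profiles}

\begin{proposition}\label{prop:compare}
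Let $(u_0,\tau^r)\in\IC$ satisfy $\cI^r(u_0)<\infty$. Let
$a\geqslant\max(1,\cH(\ds u_0))$ and $\xi,\eps>0$. There are a finite set
$\cU\subset\BV_a$, radii $\eps_v\in(0,\eps]$ such that the balls
$(\cV(v,\eps_v))_{v\in\cU}$ cover $\BV_a$, a constant $c>0$, and events $\cG_N$
with the following properties.
\begin{enumerate}[(i)]
\item For large $N$, we have $\PP(\cG_N)\geqslant e^{-N^{d-1}(\cI^r(u_0)+\xi)}$.
\item For every $K$, all large multiples $N$ of $K$, all $J\in\cG_N$ and all
$v\in\cU$,
\[
 \mu^+_\Lambda\big(\varphi\in\cV(v,\eps_v)\big)\leqslant
 e^{-N^{d-1}(\cF^r(v)-\cF^r(u_0)-\xi)}\,
 \mu^+_\Lambda\big(\varphi\in\cV(u_0,2\eps)\big)+e^{-cN^d}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta\in(0,1/4)$ so small that $6a\eta<m_\beta\eps$ and $Ca\eta<\xi$ for the
constants $C$ below. Say that $f$ is \emph{close to $f'$ on $Q$} if
$\int_Q|f-f'|\leqslant\eta^2h_Q^d$. Fix a compact set $\Gamma_0\subset\ds u_0$ with
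$\cH(\ds u_0\setminus\Gamma_0)\leqslant\eta$.

\medskip
\emph{Step 1: the typical cubes.} For each $v\in\BV_a$, apply
Lemma~\ref{lem:cover} to $\Gamma=\ds v\setminus\ds u_0$ and the functions $1$ and
$\tau^q(n^v_x)$. This gives a family $\cQ_v$. By (G2) and (G3), we may require of
each $Q\in\cQ_v$ that
\begin{itemize}
\item $h_Q\leqslant\eta$, and $Q$ is admissible and disjoint from $\Gamma_0$;
\item on $Q$, the profile $v$ is close to $\theta_Q$, and $u_0v$ is close to
$\theta_Q$ or to $-\theta_Q$; if $x_Q\in\partial[0,1]^d$, then $u_0v$ is close to
$\theta_Q$.
\end{itemize}
For centers on $\partial[0,1]^d$ we used two facts. First, $u_0=1$ near that
boundary. Second, the half-space given by (G2) must lie in the tangent cone of
$[0,1]^d$, so the center is interior to a face and $n_Q$ is the outer normal of
that face.

Let $\eps_v$ be the minimum of $\eps$ and of the numbers $\eta^2h_Q^d$ for
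$Q\in\cQ_v$. By (G1), there is a finite set $\cU\subset\BV_a$ such that the balls
$(\cV(v,\eps_v))_{v\in\cU}$ cover $\BV_a$.

\medskip
\emph{Step 2: the diluted cubes.} Apply Lemma~\ref{lem:cover} to
$\Gamma_0\subset\ds u_0$ and the functions $1$, $I_{n_x^{u_0}}(\tau^r(x))$ and
$\tau^r(x)1_{\{x\notin\ds v\}}$ for $v\in\cU$. This gives a family $\cQ_0$. By (G2)
and (G3) again, we may require of each $Q\in\cQ_0$ that
\begin{itemize}
\item $h_Q\leqslant\eta$, $Q\subset(0,1)^d$, and $Q$ is disjoint from all the cubes
of $\bigcup_{v\in\cU}\cQ_v$;
\item for each $v\in\cU$, the product $u_0v$ is close on $Q$ to one of
$\pm\theta_Q$ if $x_Q\notin\ds v$, and to one of the constants $\pm1$ if
$x_Q\in\ds v$.
\end{itemize}
Each cube comes with its own $x_N$, $\theta$, $L$, $L'$, $B_\ell$ and $D_\ell$ from
Section~\ref{sec:cube}. Define
\[
 \cG_N=\bigcap_{Q\in\cQ_0}\big\{\tau^J(x_N,L',n_Q)\leqslant\tau^r(x_Q)\big\}
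 \ \cap\ \bigcap_{v\in\cU}\ \bigcap_{Q\in\cQ_v}\mathcal T_N(Q).
\]
For large $N$, the events indexed by $\cQ_0$ are independent of each other and of
the second intersection, whose probability tends to one. By
Theorem~\ref{thm:tau},
\[
 \limsup_N\,-\frac{\log\PP(\cG_N)}{N^{d-1}}\leqslant
 \sum_{Q\in\cQ_0}h_Q^{d-1}I_{n_Q}(\tau^r(x_Q))\leqslant\cI^r(u_0)+\eta .
\]
This proves (i).

\medskip
\emph{Step 3: the cost of the flip.} Fix $K$, $J\in\cG_N$ and $v\in\cU$. Put
$\cQ=\cQ_0\cup\cQ_v$ and $w=u_0^Nv^N$, and note that
$\sum_{Q\in\cQ}h_Q^{d-1}\leqslant3a$. Let $\mathcal E$ be the set of configurations
$\sigma$, equal to $+1$ outside $\Lambda$, such that
$\varphi(\sigma)\in\cV(v,\eps_v)$ and \eqref{eq:cube} holds for every $Q\in\cQ_v$.
By Lemma~\ref{lem:cube}, for some $c>0$,
\begin{equation}\label{eq:E}
 \mu^+_\Lambda\big(\varphi\in\cV(v,\eps_v)\big)\leqslant\mu^+_\Lambda(\mathcal E)+e^{-cN^d}.
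\end{equation}

Let $\sigma\in\mathcal E$ and $Q\in\cQ$. For large $N$, the configuration $w$
differs from its local model (one of $\pm\theta$, or a constant) at no more than
$\eta^2L^d$ sites of $B_L$. All these sites lie in $\Lambda$: if
$B_L\not\subset\Lambda$, then the model is $\theta$, and both $w$ and $\theta$
equal $+1$ on $B_L\setminus\Lambda$. By (D1), replacing $w$ by its model changes
$\Av\Delta^w_{D_\ell}(\sigma)$ by at most $C\eta L^{d-1}$. There are three cases.
\begin{itemize}
\item If $Q\in\cQ_0$ and $x_Q\in\ds v$, the model is constant. Hence
$\Av\Delta^w_{D_\ell}(\sigma)\leqslant C\eta L^{d-1}$.

\item If $Q\in\cQ_0$ and $x_Q\notin\ds v$, then $D_\ell=B_\ell$.
Lemma~\ref{lem:flip}(i), (D3), (D4) and the definition of $\cG_N$ give
\[
 \Delta^\theta_{B_\ell}(\sigma)\leqslant\Delta^\theta_{B_\ell}(+)
 \leqslant\Delta^\theta_{B_{L'}}(+)+C\eta L^{d-1}
 \leqslant\big(\tau^r(x_Q)+C\eta\big)L^{d-1}.
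\]
Hence $\Av\Delta^w_{D_\ell}(\sigma)\leqslant(\tau^r(x_Q)+C\eta)L^{d-1}$.

\item If $Q\in\cQ_v$, then \eqref{eq:commute} and the choice of $\eps_v$ give
\[
 \sum_{y\in D_L}(m_\beta-\theta_y\sigma_y)
 \leqslant N^d\int_{Q\cap[0,1]^d}|\theta_Q-\varphi(\sigma)|+o(N^d)
 \leqslant3\eta^2L^d .
\]
By \eqref{eq:cube}, we obtain
$\Av\Delta^w_{D_\ell}(\sigma)\leqslant-(\tau^q(n_Q)-C\eta)L^{d-1}$.
\end{itemize}
Choose an index $\ell_Q\in[L',L-2]$ for each $Q\in\cQ$, and let $B$ be the union of
the corresponding sets $D_{\ell_Q}$, which are disjoint and non-adjacent for large
$N$. From now on, $\Av$ denotes the average over all these choices. Summing the
three cases and using Lemma~\ref{lem:cover} and \eqref{eq:diff}, we find
\begin{equation}\label{eq:cost}
 \Av\Delta^w_B(\sigma)\leqslant-N^{d-1}\big(\cF^r(v)-\cF^r(u_0)-Ca\eta\big)
 \qquad\text{for all }\sigma\in\mathcal E .
\end{equation}

It remains to count the edges outside $B$. If $\{y,z\}$ is counted by
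$b^w(\Lambda,B)$, then $u_0^N$ or $v^N$ takes different values at $y$ and $z$, and
for large $N$ the box $O_{yz}$ avoids every $Q^-$. By \eqref{eq:iso},
\begin{equation}\label{eq:gaps}
 b^w(\Lambda,B)\leqslant CN^{d-1}\,
 \cH\Big((\ds u_0\cup\ds v)\setminus\bigcup_{Q\in\cQ}Q^-\Big)
 \leqslant Ca\eta N^{d-1}.
\end{equation}

\medskip
\emph{Step 4: the Peierls inequality.} Let $g$ be the indicator of the set of
configurations that coincide, outside the sets $D_L$ of the cubes $Q\in\cQ$, with
$w\sigma$ for some $\sigma\in\mathcal E$. For $\sigma\in\mathcal E$, the bound
\eqref{eq:commute} gives
\[
 \|\varphi(w\sigma)-u_0\|\leqslant\|u_0v\,\varphi(\sigma)-u_0\|+o(1)
 =\|\varphi(\sigma)-v\|+o(1)\leqslant\eps+o(1).
\]
The sets $D_L$ contain at most $(3a\eta+o(1))N^d$ sites in total, so changing the
spins there moves $\varphi$ by at most $6a\eta/m_\beta+o(1)$. Hence, for large $N$,
$g=1$ implies $\varphi\in\cV(u_0,2\eps)$.

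Apply Lemma~\ref{lem:flip}(ii) with $B'=\Lambda$. Since $w=+1$ outside $\Lambda$,
we have $\Delta^w_\Lambda(+)=0$ and $\mu^w_\Lambda=\mu^+_\Lambda$. With
\eqref{eq:gaps}, we get for every choice of $B$ that
\[
 \mu^+_\Lambda\big[1_{\mathcal E}\,e^{-\Delta^w_B}\big]
 \leqslant e^{Ca\eta N^{d-1}}\,\mu^+_\Lambda\big(\varphi\in\cV(u_0,2\eps)\big).
\]
Average over $B$ and use $\Av e^{-\Delta^w_B}\geqslant e^{-\Av\Delta^w_B}$. Together
with \eqref{eq:cost} and \eqref{eq:E}, this proves (ii).
\end{proof}

\subsection{From a bottleneck to the autocorrelation}\label{sec:dyn}

Let $S$ be a set of configurations equal to $+1$ outside $\Lambda$. We denote by
$\partial_{\rm in}S$ the set of $\sigma\in S$ that can leave $S$ by one flip in
$\Lambda$. The next lemma holds for every $J$.

\begin{lemma}\label{lem:dyn}
Let $H$ be an increasing event that depends on the spins in $\Lambda$, with
$\mu^+(H)\geqslant p$. Let $S$ be nonempty and disjoint from $H$. If
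$2c_M|\Lambda|\,t\,\mu^+_\Lambda(\partial_{\rm in}S)\leqslant p\,\mu^+_\Lambda(S)$,
then
\[
 \max_{y\in\Lambda}\Var_{\mu^+}(T(t)\sigma_y)\geqslant
 \frac{p^2}{|\Lambda|^2}\,\mu^+_\Lambda(S).
\]
\end{lemma}

\begin{proof}
Let $f=1_H$ and $s=\frac12\sum_{y\in\Lambda}\sigma_y$. The functions $s\pm f$ are
increasing, and so are $T(t)(s\pm f)$. By the FKG inequality,
\[
 \Var_{\mu^+}(T(t)s)-\Var_{\mu^+}(T(t)f)
 =\Cov_{\mu^+}\big(T(t)(s+f),\,T(t)(s-f)\big)\geqslant0 .
\]
Since $\Var_{\mu^+}(T(t)s)\leqslant\frac14|\Lambda|^2\max_{y\in\Lambda}
\Var_{\mu^+}(T(t)\sigma_y)$, it suffices to show that
$\Var_{\mu^+}(T(t)f)\geqslant p^2\mu_\Lambda^+(S)/4$.

The function $f_t=T_\Lambda(t)f$ is increasing and dominates $T(t)f$, and
$\mu^+[T(t)f]\geqslant p$. Using that $\mu^+_\Lambda$ dominates $\mu^+$, and then
Jensen's inequality, we get
\[
 \Var_{\mu^+}(T(t)f)\geqslant\mu^+\big[(p-f_t)_+^2\big]
 \geqslant\mu^+_\Lambda\big[(p-f_t)_+^2\big]
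 \geqslant\mu^+_\Lambda(S)\,\big(p-\mu^+_\Lambda[f_t\mid S]\big)_+^2 .
\]
Now $\mu^+_\Lambda[1_Sf_t]$ is the probability that the stationary dynamics in
$\Lambda$ is in $S$ at time $0$ and in $H$ at time $t$. It is at most the expected
number of jumps out of $S$ before time $t$, hence at most
$c_M|\Lambda|\,t\,\mu^+_\Lambda(\partial_{\rm in}S)$. Therefore
$\mu^+_\Lambda[f_t\mid S]\leqslant p/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

We may assume that $\mathcal X_\lambda<\infty$. Fix $(u_0,\tau^r)\in\IC$ with
$\cK^r(u_0)>0$ and $\cI^r(u_0)<\infty$, and write $\cI=\cI^r(u_0)$ and
$\cF=\cF^r(u_0)$. Fix $\kappa\in(0,\cK^r(u_0))$ and $0<\xi<\min(1,\kappa/3)$.

\medskip
\emph{The valley of $u_0$.} By the definition of $\cK^r$, there is $\eps>0$ such
that every $6\eps$-chain from $u_0$ to $\mathbf1$ contains a profile with
$\cF^r>\cF+\kappa$. Choose $a\geqslant\max(1,\cH(\ds u_0))$ with
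$c_0a>\cI+\cF+\kappa+2$, where $c_0$ is the constant of Theorem~\ref{thm:tight}.
Let
\[
 \mathcal L=\{v\in\BV_a:\cF^r(v)\leqslant\cF+\kappa\},
\]
and let $\cW$ be the set of profiles that can be reached from $u_0$ by a
$6\eps$-chain in $\mathcal L$. Then $u_0\in\cW$,
$\mathbf1\in\mathcal L\setminus\cW$, and
\begin{equation}\label{eq:sep}
 \|v-v'\|>6\eps\qquad\text{for all }v\in\cW\text{ and }v'\in\mathcal L\setminus\cW .
\end{equation}
By (G1), we can fix $k$ such that $\|\Pi_kv-v\|\leqslant\eps$ for all $v\in\BV_a$.

Apply Proposition~\ref{prop:compare}. Its open balls cover the compact set
$\BV_a$, so they also cover the $\eps'$-neighborhood of $\BV_a$ for some
$\eps'>0$. Take $K$ as in Theorem~\ref{thm:tight} for $a$ and $\eps'$, and let $N$
be a large multiple of $kK$. Among the configurations equal to $+1$ outside
$\Lambda$, define
\[
 S=\{\sigma:\dist(\varphi(\sigma),\cW)<2\eps\}.
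\]

\medskip
\emph{An increasing event that avoids $S$.} Let $H$ be the event that
$\Pi_k\tilde\sigma\geqslant0$ on each of the $k^d$ cubes. The measure $\mu^+$
dominates its image under the global spin flip, so each of these $k^d$ increasing
conditions has probability at least $1/2$. By the FKG inequality,
$\mu^+(H)\geqslant p:=2^{-k^d}$.

Suppose that $\sigma\in S\cap H$, and take $v=1-2\cdot1_V\in\cW$ with
$\|\varphi(\sigma)-v\|<2\eps$. On $V$ we have $v=-1$, whereas
$\Pi_k\varphi(\sigma)=\Pi_k\tilde\sigma/m_\beta\geqslant0$. Therefore
\[
 \|v-\mathbf1\|=2\,\mathrm{Vol}(V)\leqslant2\|\Pi_k\varphi(\sigma)-v\|
 \leqslant2\|\varphi(\sigma)-v\|+2\|\Pi_kv-v\|\leqslant6\eps,
\]
which contradicts \eqref{eq:sep}. Thus $S\cap H=\emptyset$.

\medskip
\emph{The bottleneck.} Let $\cG'_N$ be the set of $J\in\cG_N$ for which
\begin{equation}\label{eq:outside}
 \mu^+_\Lambda\Big(\varphi\notin\bigcup_{v\in\cU}\cV(v,\eps_v)\Big)
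 \leqslant e^{-N^{d-1}(\cF+\kappa+1)}.
\end{equation}
By Theorem~\ref{thm:tight} and Markov's inequality, \eqref{eq:outside} fails with
probability at most $e^{-N^{d-1}(\cI+1)}$. Hence
$\PP(\cG'_N)\geqslant\frac12e^{-N^{d-1}(\cI+\xi)}$ for large $N$.

Fix $J\in\cG'_N$. By \eqref{eq:outside}, one of the events
$\{\varphi\in\cV(v,\eps_v)\}$ has probability at least $1/(2|\cU|)$. Apply
Proposition~\ref{prop:compare}(ii) to this $v$. Since $\cF^r(v)\geqslant0$ and $S$
contains $\{\varphi\in\cV(u_0,2\eps)\}$, we obtain for large $N$
\begin{equation}\label{eq:S}
 \mu^+_\Lambda(S)\geqslant e^{-N^{d-1}(\cF+2\xi)}.
\end{equation}

One flip moves $\varphi$ by $2/(m_\beta N^d)$, so for large $N$ every
$\sigma\in\partial_{\rm in}S$ satisfies $\eps<\dist(\varphi(\sigma),\cW)<2\eps$. If
moreover $\varphi(\sigma)\in\cV(v,\eps_v)$ with $v\in\cU$, then
$0<\dist(v,\cW)<3\eps$. By \eqref{eq:sep} this forces $v\notin\mathcal L$, that is,
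$\cF^r(v)>\cF+\kappa$. Proposition~\ref{prop:compare}(ii), \eqref{eq:outside} and
\eqref{eq:S} now give, for large $N$,
\begin{align*}
 \mu^+_\Lambda(\partial_{\rm in}S)
 &\leqslant|\cU|\Big(e^{-N^{d-1}(\kappa-\xi)}\mu^+_\Lambda(S)+e^{-cN^d}\Big)
 +e^{-N^{d-1}(\cF+\kappa+1)}\\
 &\leqslant e^{-N^{d-1}(\kappa-2\xi)}\,\mu^+_\Lambda(S).
\end{align*}

\medskip
\emph{Conclusion.} Given a large $t$, let $N$ be the least multiple of $kK$ such
that $t\leqslant e^{N^{d-1}(\kappa-3\xi)}$. Then Lemma~\ref{lem:dyn} applies to every
$J\in\cG'_N$. By translation invariance and \eqref{eq:S},
\begin{align*}
 N^dA^\lambda(t)&=\sum_{y\in\Lambda}
 \EE\Big[\big(\Var_{\mu^+}(T(t)\sigma_y)\big)^\lambda\Big]\\
 &\geqslant\frac12\,e^{-N^{d-1}(\cI+\xi)}
 \Big(\frac{p^2}{N^{2d}}\,e^{-N^{d-1}(\cF+2\xi)}\Big)^\lambda .
\end{align*}
Since $N^{d-1}\sim(\log t)/(\kappa-3\xi)$, it follows that
\[
 \liminf_{t\to\infty}\frac{\log A^\lambda(t)}{\log t}\geqslant
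 -\frac{\cI+\xi+\lambda(\cF+2\xi)}{\kappa-3\xi}.
\]
Let $\xi\to0$, then let $\kappa\to\cK^r(u_0)$, and finally optimize over
$(u_0,\tau^r)$. The right-hand side becomes $-\mathcal X_\lambda$, which proves the
theorem. \qed

\end{document}
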